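\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tc}{\,|\,}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Jb}{\overline{J}}
\newcommand{\Id}{\mathrm{Id}}

\title[Entropy decay for spin-exchange dynamics]{A Direct Proof of Relative Entropy Decay for Nonlinear Spin-Exchange Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputo and Morellini proved, by means of Kac's program, that the nonlinear spin-exchange dynamics for a weakly interacting Ising model converges exponentially fast in relative entropy. We give a short proof that uses no particle system. An elementary identity bounds the entropy dissipation from below by that of the ordinary Glauber dynamics, in an external field determined by the current state. The Glauber estimate needed to conclude is proved with one Gaussian integral and the Bakry--\'Emery criterion. The argument improves the rate and relaxes the condition on the largest eigenvalue of the interaction from $\lambda<1/2$ to $\lambda<1$. It also gives exponential decay, at a smaller rate, at every temperature.
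\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction and main results}

This paper is about the quadratic evolution
\begin{equation}\label{eq:dyn}
\frac{dp_t}{dt}=p_t\circ p_t-p_t,\qquad p_0=p,
\end{equation}
in which $p_t$ is the law of a configuration of $n$ spins, and $p\circ p$ is the law of a sample from $p$ after it has tried to trade one spin with a second, independent sample. As in the Boltzmann equation, collisions have conserved quantities, and these select the equilibrium. Here the conserved quantities are mean magnetizations and the equilibria are Ising measures.

The model is due to Caputo and Morellini \cite{CM}. Their main theorem states that, at high temperature, the relative entropy decays exponentially at a rate that does not depend on the initial state. They obtain it from a system of $N$ interacting configurations, by proving a functional inequality uniformly in $N$ and letting $N\to\infty$. We show that the theorem can be proved by working with a single configuration. We first recall the model, keeping the notation of \cite{CM}.

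\subsection{Spin system}
Write $[n]=\{1,\dots,n\}$ and $\Omega=\{-1,+1\}^n$. A real symmetric $n\times n$ matrix $J$ and a field $h\in\bbR^n$ determine the Ising measure
\[
\mu_{J,h}(\sigma)=\frac1{Z_{J,h}}\exp\Big(\tfrac12\langle\sigma,J\sigma\rangle+\langle h,\sigma\rangle\Big),\qquad\sigma\in\Omega .
\]
We abbreviate $\mu_J=\mu_{J,0}$. The largest eigenvalue of $J$ is denoted by $\lambda(J)$, and $\Jb=\max_i\sum_j|J_{i,j}|$.

\subsection{The collision kernel}
Fix a partition $\cA$ of $[n]$. In a collision of $\sigma,\sigma'\in\Omega$, a site $\ell$ is drawn uniformly from $[n]$, and a site $k$ is drawn uniformly from the block $A\in\cA$ containing $\ell$. Let $(\tau,\tau')$ be the pair obtained from $(\sigma,\sigma')$ by swapping the spins $\sigma_\ell$ and $\sigma'_k$. The outcome of the collision is $(\tau,\tau')$ with probability
\begin{equation}\label{eq:acc}
\frac{\mu_J(\tau)\mu_J(\tau')}{\mu_J(\sigma)\mu_J(\sigma')+\mu_J(\tau)\mu_J(\tau')},
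\end{equation}
and $(\sigma,\sigma')$ otherwise. This is the multi-component mean-field kernel of \cite[Definition 1.3]{CM}. It includes the single-site model, where all blocks are singletons, and the mean-field model, where $\cA=\{[n]\}$.

\subsection{Nonlinear dynamics}
Let $\cP(\Omega)$ be the set of probability measures on $\Omega$, and $\cP_+(\Omega)$ the subset of those with full support. We write $p[\varphi]=\sum_\sigma p(\sigma)\varphi(\sigma)$. The measure $p\circ p$ is the law of the first component of the outcome when $\sigma,\sigma'$ are independent with law $p$. The map $p\mapsto p\circ p$ is polynomial and sends $\cP(\Omega)$ into itself. Hence \eqref{eq:dyn} has a unique global solution in $\cP(\Omega)$, which depends continuously on $p$ and satisfies $p_t\ge e^{-t}p$.

The magnetization profile $m_\cA(p)$ is the vector with entries
\[
m(p,A)=\frac1{|A|}\sum_{\ell\in A}p[\sigma_\ell],\qquad A\in\cA,
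\]
and $\cP_\cA(\Omega)$ is the set of $p$ with $|m(p,A)|<1$ for all $A$. Note that $\cP_+(\Omega)\subset\cP_\cA(\Omega)$. Let $\Gamma_\cA$ be the space of fields $w\in\bbR^n$ that take a single value $w_A$ on each block $A$. For $p\in\cP_\cA(\Omega)$, exactly one $h\in\Gamma_\cA$ satisfies $m_\cA(\mu_{J,h})=m_\cA(p)$; see Lemma \ref{lem:proj}. We call it $h(p)$.

\subsection{Entropy decay}
Let $H(p\tc\mu)=p[\log(p/\mu)]$ be the relative entropy. The main result is the following.

\begin{theorem}\label{th:main}
Suppose that $J$ is nonnegative definite and $\lambda(J)<1$. For every partition $\cA$ and every $p\in\cP_\cA(\Omega)$, the solution of \eqref{eq:dyn} satisfies, with $h=h(p)$,
\begin{equation}\label{eq:decay}
H(p_t\tc\mu_{J,h})\le H(p\tc\mu_{J,h})\,e^{-\alpha t},\qquad t\ge0,
\end{equation}
where
\begin{equation}\label{eq:alpha}
\alpha=\tfrac1{4n}\,(1-\lambda(J))\,e^{-4\Jb}.
\end{equation}
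\end{theorem}

\begin{remark}
In \cite[Theorem 1.7]{CM}, the bound \eqref{eq:decay} is stated for $\lambda(J)<1/2$ with the rate $\frac1{4n}(1-2\lambda(J))^2e^{-16\Jb}$. In that range $(1-2\lambda(J))^2\le1-\lambda(J)$, so Theorem \ref{th:main} contains their result. For the Curie--Weiss matrix $J_{i,j}=\beta/n$ one has $\lambda(J)=\Jb=\beta$, and we obtain a rate of order $1/n$ for all $0<\beta<1$, that is, up to the critical point.
\end{remark}

It is asked in \cite[Section 4.5]{CM} whether the decay is exponential for every interaction. A few additional lines show that it is.

\begin{theorem}\label{th:all}
For an arbitrary symmetric matrix $J$, every partition $\cA$ and every $p\in\cP_\cA(\Omega)$, the bound \eqref{eq:decay} holds with $\alpha=\frac1{4n}e^{-(n+4)\Jb}$.
\end{theorem}

\subsection{Reduction to Glauber dynamics}
An \emph{edge} is a pair $b=(b^-,b^+)$ of configurations that differ at exactly one site, where $b^\pm$ has spin $\pm1$. That site is the \emph{direction} of $b$. We write $E_A$ for the set of edges with direction in $A$, and $\nabla_bf=f(b^+)-f(b^-)$. The Glauber dynamics of $\nu\in\cP_+(\Omega)$ has Dirichlet form
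\begin{equation}\label{eq:dir}
\cE_\nu(f,g)=\sum_{\ell\in[n]}\nu\big[\cov_\ell(f,g)\big]=\sum_b\kappa_b(\nu)\,\nabla_bf\,\nabla_bg,
\qquad
\kappa_b(\nu)=\frac{\nu(b^+)\nu(b^-)}{\nu(b^+)+\nu(b^-)},
\end{equation}
where $\cov_\ell$ is the covariance under $\nu$ given all spins but $\sigma_\ell$. The entropy dissipation of \eqref{eq:dyn} at $p\in\cP_+(\Omega)$ is
\[
\cD(p)=-(p\circ p-p)\big[\log(p/\mu_J)\big].
\]
The new step in our proof is a comparison of these two quantities.

\begin{proposition}[Comparison]\label{prop:comp}
Let $J$ be any symmetric matrix. For each $p\in\cP_+(\Omega)$ there is a field $w\in\Gamma_\cA$ such that, with $\nu=\mu_{J,w}$ and $f=p/\nu$,
\[
\cD(p)\ge\tfrac1{4n}\,e^{-4\Jb}\,\cE_\nu(f,\log f).
\]
\end{proposition}

The reason is that \eqref{eq:acc} is at least the product of the two heat-bath probabilities of flipping $\sigma_\ell$ and $\sigma'_k$. With product rates, the collision partner acts on $\sigma$ only through two numbers per block, and their ratio plays the role of an external field $w$. In general $w$ is not the equilibrium field $h(p)$. This costs nothing, because $h(p)$ minimizes $H(p\tc\mu_{J,w})$ over $w\in\Gamma_\cA$. All that remains is a modified logarithmic Sobolev inequality (MLSI) for the Glauber dynamics, uniform in the field.

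\subsection{Related work}
Entropy production for quadratic spin dynamics without interaction was studied in \cite{CS18,CP}, and total variation bounds for an interacting single-site model were obtained in \cite{CS24}. The proof in \cite{CM} treats the $N$-particle system through stochastic localization, entropy inequalities for strongly log-concave polynomials, and a factorization over the blocks of $\cA$. It returns to \eqref{eq:dyn} through a local central limit theorem, entropic chaos and Fisher chaos. None of these steps is used here. In turn, we do not reprove the particle system inequality \cite[Theorem 1.10]{CM}, or the qualitative convergence for general transport kernels \cite[Theorem 1.5]{CM}. The recent paper \cite{ACCMS} proves entropy decay for a hard-core version of the mean-field model, again by Kac's program. Its coupling argument at low density uses a fact related to the one above, namely that the partner may matter only through one bit.

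The idea of measuring the dissipation against an auxiliary equilibrium, chosen as a function of the current state, has a precedent in the Becker--D\"oring equations. There the auxiliary equilibrium is fixed by the monomer concentration; see Jabin and Niethammer \cite{JN}, and Ca\~nizo, Einav and Lods \cite{CEL}, who combine it with a discrete logarithmic Sobolev inequality. The minimizing property of $h(p)$ is the classical information projection \cite{Csi}.

The Glauber inequality that we need, Proposition \ref{prop:glauber}, is not new. It was proved by Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV}, and again by Chen and Eldan \cite{CE}. We include a full proof, assembled from known ideas. The Gaussian decomposition and the use of the Bakry--\'Emery criterion are those of Bauerschmidt and Bodineau \cite{BB}. Bounding a displacement of the mean by a relative entropy is the entropic stability idea of \cite{CE}. The concavity of the Dirichlet form in the measure was exploited by Eldan, Koehler and Zeitouni \cite{EKZ}. The only results we quote without proof are Pinsker's inequality, the tensorization of entropy for product measures, and the Bakry--\'Emery criterion.

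\subsection{Plan of the paper}
Section \ref{sec:struct} derives the conservation laws and a formula for $\cD$. Section \ref{sec:glauber} proves the MLSI for the Glauber dynamics. Section \ref{sec:proof} contains the proofs of Proposition \ref{prop:comp} and of the two theorems.

\section{Structural properties of the nonlinear equation}\label{sec:struct}
In this section $J$ is any symmetric matrix. The facts are standard, and versions of them appear in \cite[Section 2]{CM}. We prove them in the form needed later.

\subsection{The equilibrium field}
\begin{lemma}\label{lem:proj}
For $p\in\cP_\cA(\Omega)$ there is a unique $h\in\Gamma_\cA$ with $m_\cA(\mu_{J,h})=m_\cA(p)$. It satisfies $H(p\tc\mu_{J,h})\le H(p\tc\mu_{J,w})$ for all $w\in\Gamma_\cA$.
\end{lemma}

\begin{proof}
Up to a constant independent of $w\in\Gamma_\cA$, the entropy $H(p\tc\mu_{J,w})$ equals
\[
\Phi(w)=\log Z_{J,w}-\sum_{A\in\cA}|A|\,w_A\,m(p,A).
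\]
The Hessian of $\Phi$ is the covariance matrix of the block sums $\sum_{\ell\in A}\sigma_\ell$ under $\mu_{J,w}$. It is positive definite because $\mu_{J,w}$ has full support. Keeping only a configuration aligned with $w$ gives $\log Z_{J,w}\ge\sum_A|A||w_A|-n\Jb/2$. Since $|m(p,A)|<1$, it follows that $\Phi(w)\to\infty$ as $|w|\to\infty$. Thus $\Phi$ has exactly one critical point, which is its minimum. Finally, $\partial\Phi/\partial w_A=|A|\,(m(\mu_{J,w},A)-m(p,A))$.
\end{proof}

\subsection{Conservation laws and entropy dissipation}
For an edge $b$ and $p\in\cP(\Omega)$, put
\[
\theta_b^\pm=\frac{\mu_J(b^\pm)}{\mu_J(b^+)+\mu_J(b^-)},\qquad
x_b=\theta_b^-\,p(b^+),\qquad y_b=\theta_b^+\,p(b^-).
\]
Thus $x_b$ and $y_b$ are the downward and upward flows along $b$ of the zero-field Glauber dynamics in the state $p$. Flipping one spin changes $\log\mu_J$ by at most $2\Jb$, so
\begin{equation}\label{eq:delta}
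\theta_b^\pm\ge\frac1{1+e^{2\Jb}}\ge\delta:=\tfrac12\,e^{-2\Jb}.
\end{equation}
For two edges $b,c$, let $z_{b,c}=\theta_b^-\theta_c^++\theta_b^+\theta_c^-$. This is symmetric in $b,c$, and $0<z_{b,c}\le1$. We also use the function
\[
\Psi(s,t)=(s-t)\log(s/t),\qquad s,t>0,
\]
which is nonnegative and homogeneous of degree one.

\begin{lemma}\label{lem:H}
The profile $m_\cA(p_t)$ does not depend on $t$. If $p\in\cP_+(\Omega)$ and $h\in\Gamma_\cA$, then $\frac d{dt}H(p_t\tc\mu_{J,h})=-\cD(p_t)$, and
\begin{equation}\label{eq:D}
\cD(p)=\frac1n\sum_{A\in\cA}\frac1{2|A|}\sum_{b,c\in E_A}\frac{\Psi(x_by_c,\,y_bx_c)}{z_{b,c}}.
\end{equation}
\end{lemma}

\begin{proof}
A given pair of sites $\ell,k\in A$ is drawn with probability $1/(n|A|)$. The swap has an effect only if $\sigma_\ell\ne\sigma'_k$, that is, if $(\sigma,\sigma')$ equals $(b^+,c^-)$ or $(b^-,c^+)$ for edges $b,c$ with directions $\ell,k$. By \eqref{eq:acc}, given $\ell,k$, the transition $(b^+,c^-)\to(b^-,c^+)$ occurs with probability
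\[
p(b^+)\,p(c^-)\,\frac{\theta_b^-\theta_c^+}{z_{b,c}}=\frac{x_by_c}{z_{b,c}},
\]
and the reverse one with probability $y_bx_c/z_{b,c}$. Therefore, for every $\varphi:\Omega\to\bbR$,
\begin{align}
(p\circ p-p)[\varphi]
&=-\frac1n\sum_{A\in\cA}\frac1{|A|}\sum_{b,c\in E_A}\frac{x_by_c-y_bx_c}{z_{b,c}}\,\nabla_b\varphi\notag\\
&=-\frac1n\sum_{A\in\cA}\frac1{2|A|}\sum_{b,c\in E_A}\frac{x_by_c-y_bx_c}{z_{b,c}}\,(\nabla_b\varphi-\nabla_c\varphi),\label{eq:weak}
\end{align}
where the second line follows by interchanging $b$ and $c$.

If $\varphi(\sigma)=\langle w,\sigma\rangle$ with $w\in\Gamma_\cA$, then $\nabla_b\varphi=2w_A$ for all $b\in E_A$, and \eqref{eq:weak} vanishes. This proves the conservation of $m_\cA$. Since $\log(\mu_{J,h}/\mu_J)$ is such a function plus a constant, it also gives
\[
\frac d{dt}H(p_t\tc\mu_{J,h})=(p_t\circ p_t-p_t)\big[\log(p_t/\mu_{J,h})\big]=-\cD(p_t).
\]
Lastly, $\varphi=\log(p/\mu_J)$ has $\nabla_b\varphi=\log(x_b/y_b)$, and \eqref{eq:weak} becomes \eqref{eq:D}.
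\end{proof}

\section{Relative entropy decay for the Glauber dynamics}\label{sec:glauber}
For $f>0$ we write $\ent_\nu f=\nu[f\log f]-\nu[f]\log\nu[f]$. Note that $\ent_\nu f=\nu[f]\,H(q\tc\nu)$, where $q=f\nu/\nu[f]$.

\begin{proposition}[MLSI for the Glauber dynamics]\label{prop:glauber}
Suppose that $J$ is nonnegative definite and $\lambda=\lambda(J)<1$. For every $w\in\bbR^n$ and every $f>0$, the measure $\nu=\mu_{J,w}$ satisfies
\[
\cE_\nu(f,\log f)\ge(1-\lambda)\ent_\nu f .
\]
\end{proposition}

\subsection{Preliminary facts}
Let $\pi=\otimes_\ell\pi_\ell\in\cP_+(\Omega)$ be a product measure. For $q\in\cP(\Omega)$, with marginals $q_\ell$ and mean vector $q[\sigma]\in\bbR^n$,
\begin{equation}\label{eq:pinsker}
H(q\tc\pi)\ge\sum_\ell H(q_\ell\tc\pi_\ell)\ge\tfrac12\,\big|q[\sigma]-\pi[\sigma]\big|^2 .
\end{equation}
In the first inequality the two sides differ by $H(q\tc\otimes_\ell q_\ell)\ge0$. The second is Pinsker's inequality $H\ge2\|\cdot\|_{\rm TV}^2$ at each site. Next, for $f>0$,
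\begin{equation}\label{eq:tens}
\ent_\pi f\le\sum_\ell\pi\big[\ent_{\pi_\ell}f\big]\le\cE_\pi(f,\log f).
\end{equation}
Here the first inequality is the tensorization of entropy \cite[Chapter 4]{BLM}. The second holds because $\ent_{\pi_\ell}f\le\cov_{\pi_\ell}(f,\log f)$ by Jensen's inequality.

We also recall the Bakry--\'Emery criterion \cite{BE}, \cite[Corollary 5.7.2]{BGL}. Let $\rho(d\xi)\propto e^{-V(\xi)}d\xi$ be a probability measure on $\bbR^n$, with $V$ smooth and $\operatorname{Hess}V\ge\gamma\,\Id$ for some $\gamma>0$. If $g$ is smooth, has bounded gradient, and lies between two positive constants, then
\begin{equation}\label{eq:BE}
\ent_\rho g\le\frac1{2\gamma}\int\frac{|\nabla g|^2}{g}\,d\rho .
\end{equation}

\subsection{Proof of Proposition \ref{prop:glauber}}
Let $R=J^{1/2}$. Since $e^{\frac12\langle\sigma,J\sigma\rangle}\propto\int_{\bbR^n}e^{-\frac12|\xi|^2+\langle R\xi,\sigma\rangle}d\xi$, the measure $\nu$ is a mixture of the product measures $\pi^\xi=\mu_{0,\,w+R\xi}$:
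\[
\nu=\int\pi^\xi\,\rho(d\xi),\qquad\rho(d\xi)\propto e^{-V(\xi)}d\xi,\qquad
V(\xi)=\tfrac12|\xi|^2-\sum_\ell\log\cosh\big(w_\ell+(R\xi)_\ell\big).
\]
As $(\log\cosh)''\le1$, we have $\operatorname{Hess}V\ge\Id-R^2\ge(1-\lambda)\Id$.

Set $g(\xi)=\pi^\xi[f]$ and $q^\xi=f\pi^\xi/g(\xi)$. Differentiation gives $\nabla g=g\,R\,(q^\xi[\sigma]-\pi^\xi[\sigma])$, so by \eqref{eq:pinsker}
\[
\frac{|\nabla g|^2}{g}\le2\lambda\,g\,H(q^\xi\tc\pi^\xi)=2\lambda\ent_{\pi^\xi}f .
\]
The chain rule for entropy and \eqref{eq:BE}, with $\gamma=1-\lambda$, now yield
\[
\ent_\nu f=\int\ent_{\pi^\xi}f\,\rho(d\xi)+\ent_\rho g\le\Big(1+\frac{\lambda}{1-\lambda}\Big)\int\ent_{\pi^\xi}f\,\rho(d\xi).
\]
Therefore, by \eqref{eq:tens},
\[
(1-\lambda)\ent_\nu f\le\int\cE_{\pi^\xi}(f,\log f)\,\rho(d\xi)\le\cE_\nu(f,\log f).
\]
The last step is Jensen's inequality in \eqref{eq:dir}: one has $\nabla_bf\,\nabla_b\log f\ge0$, and $\kappa_b$ is a concave function of the measure because $(s,t)\mapsto st/(s+t)$ is concave on $(0,\infty)^2$.
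\qed

\section{Completing the proof}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:comp}}
Fix $p\in\cP_+(\Omega)$. For each block $A$ define the positive numbers
\[
u_A=\frac1{|A|}\sum_{c\in E_A}x_c,\qquad v_A=\frac1{|A|}\sum_{c\in E_A}y_c .
\]
Interchanging $b$ and $c$ in half of the terms, and then summing over $c$, we obtain
\begin{align*}
\frac1{2|A|}\sum_{b,c\in E_A}\Psi(x_by_c,\,y_bx_c)
&=\frac1{|A|}\sum_{b,c\in E_A}(x_by_c-y_bx_c)\log\frac{x_b}{y_b}\\
&=\sum_{b\in E_A}(v_Ax_b-u_Ay_b)\log\frac{x_b}{y_b}
=\sum_{b\in E_A}\Psi(v_Ax_b,\,u_Ay_b).
\end{align*}
The last equality holds because $\sum_{b\in E_A}(v_Ax_b-u_Ay_b)=0$, so that the constant $\log(v_A/u_A)$ may be added to the logarithm. Since $z_{b,c}\le1$, formula \eqref{eq:D} gives
\begin{equation}\label{eq:lin}
\cD(p)\ge\frac1n\sum_{A\in\cA}\sum_{b\in E_A}\Psi(v_Ax_b,\,u_Ay_b).
\end{equation}

Define $w\in\Gamma_\cA$ by $e^{2w_A}=u_A/v_A$, and let $\nu=\mu_{J,w}$ and $f=p/\nu$. For $b\in E_A$ we have $\nu(b^+)/\nu(b^-)=u_A\theta_b^+/(v_A\theta_b^-)$. With $s_b=u_A\theta_b^++v_A\theta_b^-$, this implies
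\[
\kappa_b(\nu)f(b^+)=\frac{v_Ax_b}{s_b},\qquad\kappa_b(\nu)f(b^-)=\frac{u_Ay_b}{s_b}.
\]
By the homogeneity of $\Psi$,
\begin{equation}\label{eq:edge}
\Psi(v_Ax_b,\,u_Ay_b)=s_b\,\kappa_b(\nu)\,\nabla_bf\,\nabla_b\log f .
\end{equation}
The edges with a given direction partition $\Omega$, so two applications of \eqref{eq:delta} give
\[
s_b\ge\delta\,(u_A+v_A)\ge\frac{\delta^2}{|A|}\sum_{c\in E_A}\big(p(c^+)+p(c^-)\big)=\delta^2=\tfrac14\,e^{-4\Jb}.
\]
Inserting this and \eqref{eq:edge} into \eqref{eq:lin} proves the proposition.
\qed

\subsection{Proof of Theorem \ref{th:main}}
Let $p\in\cP_+(\Omega)$, and take $\nu$ and $f$ from Proposition \ref{prop:comp}. That proposition, Proposition \ref{prop:glauber} and Lemma \ref{lem:proj}, in this order, give the nonlinear MLSI
\begin{equation}\label{eq:nmlsi}
\cD(p)\ge\tfrac1{4n}e^{-4\Jb}\,\cE_\nu(f,\log f)\ge\alpha\,H(p\tc\nu)\ge\alpha\,H(p\tc\mu_{J,h(p)}),
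\end{equation}
with $\alpha$ as in \eqref{eq:alpha}. The solution $p_t\ge e^{-t}p$ stays in $\cP_+(\Omega)$, and $h(p_t)=h(p)=h$ by Lemma \ref{lem:H}. The same lemma and \eqref{eq:nmlsi}, applied to $p_t$, show that
\[
\frac d{dt}H(p_t\tc\mu_{J,h})=-\cD(p_t)\le-\alpha\,H(p_t\tc\mu_{J,h}),
\]
and \eqref{eq:decay} follows.

For a general $p\in\cP_\cA(\Omega)$, apply this to $(1-\varepsilon)p+\varepsilon\mu_{J,h}$, which has full support and the same magnetization profile as $p$. Then let $\varepsilon\to0$, using the continuity of the solution in the initial state and of $H(\cdot\tc\mu_{J,h})$ on $\cP(\Omega)$.
\qed

\subsection{Exponential ergodicity at all temperatures}
The assumptions on $J$ entered only through Proposition \ref{prop:glauber}. For general $J$ we replace it by the perturbation argument of Holley and Stroock \cite{HS}.

\begin{proof}[Proof of Theorem \ref{th:all}]
Let $w\in\bbR^n$, $\nu=\mu_{J,w}$ and $\pi=\mu_{0,w}$. Since $|\langle\sigma,J\sigma\rangle|\le n\Jb$, there are constants $r_\pm>0$ with $r_-\pi\le\nu\le r_+\pi$ and $r_+/r_-\le e^{n\Jb}$. In the formula $\ent_\nu f=\min_{a>0}\nu[f\log(f/a)-f+a]$ the integrand is nonnegative, so $\ent_\nu f\le r_+\ent_\pi f$. Moreover $\kappa_b(\nu)\ge r_-\kappa_b(\pi)$ for every edge $b$. Hence, by \eqref{eq:tens},
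\[
\ent_\nu f\le r_+\,\cE_\pi(f,\log f)\le e^{n\Jb}\,\cE_\nu(f,\log f).
\]
The proof of Theorem \ref{th:main} now applies with $e^{-n\Jb}$ in place of $1-\lambda(J)$.
\end{proof}

\end{document}
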